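\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\Exp{{\mathbb E}}
\def\one{{\mathbf 1}}
\def\HS{{\rm HS}}
\def\row{\rho_{\rm row}}
\def\col{\rho_{\rm col}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{The limit of the smallest singular value\\of random matrices with infinite variance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be an $N\times n$ matrix with i.i.d.\ real entries, where $n/N\to z\in(0,1)$.
We find the almost sure first order asymptotics of its smallest singular value $s_n(A)$
for entries in the domain of attraction of a stable law of any index $\alpha\in(0,2]$,
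without assuming symmetry. The case of finite variance is Tikhomirov's theorem.
For $\alpha=2$ we obtain a necessary and sufficient condition for convergence to the
lower Mar\v cenko--Pastur edge, and the location of $s_n(A)$ when the condition fails.
For tails $t^{-\alpha}$ with $\alpha<2$, the answer is an explicit constant times
$N^{1/\alpha}(\log N)^{1/2-1/\alpha}$. For completely arbitrary entries a deterministic
normalization need not exist; there we give criteria for lower and upper bounds on
$s_n(A)$ which differ only by a constant factor.
\end{abstract}

\section{Introduction}

The {\it smallest singular value} of a real $N\times n$ matrix $B$, $N\ge n$, is
$$s_n(B)=\min\{\|By\|:\ y\in\R^n,\ \|y\|=1\}.$$
We study this quantity for a matrix $A$ whose entries are independent copies of
a random variable $\xi$, and ask how it behaves when $\xi$ is not required to have a variance.

Suppose that $n/N\to z\in(0,1)$, $\Exp\xi=0$ and $\Exp\xi^2=1$. Bai and Yin \cite{BY} proved that
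$N^{-1/2}s_n(A)\to1-\sqrt z$ almost surely if $\Exp\xi^4<\infty$, and Tikhomirov \cite{T1}
removed the fourth moment assumption. Chafa\"\i{} and Tikhomirov \cite{CT} later treated isotropic rows with
dependent coordinates, and Bao, Lee and Xu \cite{BLX1} described the fluctuations for tails
$t^{-\alpha}$, $2<\alpha<4$.

Much less is known when the variance is infinite. A bound $s_n(A)\gtrsim\sqrt N$ holds for
every non-constant $\xi$ \cite{T2}. For symmetric $\xi$ with $\P\{|\xi|>t\}\asymp t^{-\alpha}$, $0<\alpha<2$,
one has, with probability close to one,
\begin{equation}\label{known}
N^{1/\alpha}(\log N)^{2-4/\alpha}\lesssim s_n(A)\lesssim N^{1/\alpha}(\log N)^{1/2-1/\alpha}.
\end{equation}
The upper bound is due to Bao, Lee and Xu \cite{BLX2}, who posed the problem of finding the true order and the
precise limiting behaviour of $s_n(A)$. The lower bound is due to Han \cite{Han}, who conjectured that the
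upper bound gives the correct order. To our knowledge, the first order asymptotics of $s_n(A)$ has not been
found before for any distribution with infinite variance.

We determine it in all stable domains of attraction. Let $\xi$ be non-constant and put
$U(t)=\Exp\min(\xi^2,t^2)$. Our assumption is that, for some $\beta\in(0,1]$,
\begin{equation}\label{assumption}
\begin{gathered}
U\mbox{ is regularly varying at infinity with index }2-2\beta,\\
\mbox{and }\Exp\xi=0\mbox{ in the case }\Exp\xi^2<\infty.
\end{gathered}
\end{equation}
For $\beta<1$ this says that $\P\{|\xi|>t\}$ is regularly varying with index $-\alpha=-2\beta$,
while $\beta=1$ corresponds to the domain of attraction of the normal law.
For large $x$ let $u(x)$ be the positive solution of $xU(u)=u^2$, and set
$$L_N=u(N)^2,\qquad M_N=u(N/\log N)^2\log N,\qquad v_N=M_N/L_N\in(0,1].$$
Thus $L_N$ is the scale of the squared length of a typical column, and $M_N$ is that of the shortest column.
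The main result is the following.

\begin{theor}\label{main}
Let $\{a_{ij}\}$ $(1\le i,j<\infty)$ be independent copies of a variable $\xi$ satisfying \eqref{assumption}.
Let $N=N_n$ be integers with $n/N\to z\in(0,1)$, and let $A_n=(a_{ij})_{i\le N,\,j\le n}$.
\begin{enumerate}
\item[{\rm(i)}] If $\beta<1$, then almost surely
$$\frac{s_n(A_n)^2}{M_N}\longrightarrow
\kappa_\beta(z):=\beta(1-\beta)^{1/\beta-1}\Bigl(\frac{\Gamma(2-\beta)}{\Gamma(1+\beta)}\cdot\frac{z}{y_z}\Bigr)^{1/\beta},$$
where $y_z>0$ is determined by $\int_0^\infty\exp(-s-y_zs^\beta)\,ds=1-z$.
\item[{\rm(ii)}] If $\beta=1$, then almost surely
$$\frac{s_n(A_n)^2}{M_N\,\psi(z,v_N)}\longrightarrow1,\qquad
\psi(z,v):=\begin{cases}(1-\sqrt z)^2/v,&1-\sqrt z\le v\le1,\\[1mm]
1-z/(1-v),&0\le v\le1-\sqrt z.\end{cases}$$
\end{enumerate}
\end{theor}

If $\Exp\xi^2=1$, then $L_N\sim M_N\sim N$, and we recover the theorem of \cite{T1}.
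For $\beta=1$ the Mar\v cenko--Pastur law always holds for $A_n^TA_n/L_N$, and (ii) shows that
$$\frac{s_n(A_n)}{u(N)}\longrightarrow1-\sqrt z\ \mbox{ a.s.}
\quad\mbox{if and only if}\quad\liminf v_N\ge1-\sqrt z.$$
For instance, $\P\{|\xi|>t\}\sim t^{-2}$ gives $s_n(A_n)\sim(1-\sqrt z)\sqrt{N\log N}$.
On the other hand, if $U(t)\sim\exp(c\log t/\log\log t)$, then $v_N\to e^{-c/2}$, and $s_n(A_n)$ leaves the edge
once $e^{-c/2}<1-\sqrt z$. Its location is then given by the outlier map of the spiked model \cite{BaS};
short columns produce a similar transition in sparse bipartite graphs \cite{DWWZ}.
Finally, if $\P\{|\xi|>t\}\sim t^{-\alpha}$ with $\alpha=2\beta<2$, then (i) reads
$$s_n(A_n)\sim\sqrt{\frac{\alpha}{2-\alpha}}\,
\Bigl(\frac{\Gamma(2-\alpha/2)}{\Gamma(1+\alpha/2)}\cdot\frac z{y_z}\Bigr)^{1/\alpha}
N^{1/\alpha}(\log N)^{1/2-1/\alpha}\quad\mbox{a.s.}$$

Some regularity of $\xi$ is needed for a statement of this kind: in general no deterministic sequence
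describes even the order of $s_n(A_n)$ (see Remark~\ref{example}). Our second theorem
makes no assumption at all on $\xi$, whose distribution may also depend on the dimensions.

\begin{theor}\label{general}
For every $z\in(0,1)$ there is $C>0$ with the following property. Let $C\le n\le zN$, let $A$ be an $N\times n$
matrix of independent copies of a real random variable $\xi$, and let $\xi'$ be an independent copy of $\xi$. For $s>0$ put
$$q(s)=N\,\Exp\min\Bigl(\frac{(\xi-\xi')^2}{s^2},\frac1{\log n}\Bigr).$$
\begin{enumerate}
\item[{\rm(a)}] If $q(s)\ge C$, then $\P\{s_n(A)\ge s\}\ge1-n^{-1/2}$.
\item[{\rm(b)}] If $q(s)\le1/C$, then $\P\{s_n(A)\le s\}\ge1-n^{-1/2}$.
\end{enumerate}
\end{theor}

When $\P\{|\xi|>t\}\asymp t^{-\alpha}$, $\alpha<2$, this gives $s_n(A)\asymp N^{1/\alpha}(\log n)^{1/2-1/\alpha}$.
So the order conjectured in \cite{Han} is correct, also for non-symmetric entries and unbounded $N/n$.
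(The probability estimates in \cite{BLX2,Han} are stronger than ours; we have not tried to optimize them.)

We now outline the proofs. As in \cite{T1,T2,BLX2,Han}, we split $A=B+W$ into large and small entries.
We condition on $B$, over whose norm we have no control. The main new ingredient, Proposition~\ref{key},
bounds $s_n(B+W)$ from below, with sharp constants, in terms of weighted lengths of the rows and columns of $W$.
The bound has the shape of Lehner's formula \cite{Le}. For $B=0$, inequalities of this type come from
the non-backtracking matrix \cite{ADK,DZ}. For general $B$, the universality theorem of \cite{BvH} used in \cite{Han}
needs the entries of $W$ to be smaller by a power of $\log N$ than we can afford; this is the source of the gap in \eqref{known}.

To prove the proposition we insert the entries of $W$ one at a time, and pay for each of them by a correction
on the diagonal of the linearized matrix. The corrections are chosen so that the diagonal entries of the inverse
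become supermartingales. This combines the barrier method of \cite{BSS,SV,CT} with the idea of following a
resolvent along characteristics (see \cite{SW}, and \cite{HK} for a flow adapted to sparse graphs).
Theorem~\ref{main} is then reduced to large deviations for a single column. Theorem~\ref{general} is proved
by a second barrier argument, in which whole rows are inserted.

\section{Preliminaries}

We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_\HS$ for the Hilbert--Schmidt norm,
and $\preceq$ for the positive semidefinite order. A sequence of events holds {\it with high probability} (w.h.p.)
if, for some $c>0$, their probabilities are at least $1-N^{-c}$ for all large $N$. We say that $Z_N\to Z$ w.h.p.\ if
$|Z_N-Z|\le\delta$ w.h.p.\ for every $\delta>0$. To prove that events hold w.h.p., it is enough to show that every
subsequence has a further subsequence along which they do.

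\begin{lemma}\label{rv}
Assume \eqref{assumption} and put $\mu_t=\Exp(\xi\mid|\xi|\le t)$. As $t,x\to\infty$:
\begin{enumerate}
\item[{\rm(a)}] $t^2\P\{|\xi|>t\}/U(t)\to1-\beta$ and $\Exp\xi^2\one_{\{|\xi|\le t\}}/U(t)\to\beta$;
\item[{\rm(b)}] $L_N$ and $M_N$ are regularly varying with index $1/\beta$, and $v_N\to0$ if $\beta<1$;
\item[{\rm(c)}] $x\,\Exp\bigl(1-\exp(-s\xi^2/u(x)^2)\bigr)\to\Gamma(2-\beta)s^\beta$, uniformly for bounded $s\ge0$;
\item[{\rm(d)}] $\mu_t^2=o(U(t))$, and if $\Exp\xi^2=\infty$ then $(\Exp\min(|\xi|,t))^2=o(U(t))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $U(\sqrt y)=\int_0^y\P\{\xi^2>w\}\,dw$, parts (a)--(c) follow from the monotone density theorem,
asymptotic inversion together with Potter's bounds, and Karamata's theorem for Laplace transforms \cite[Chapter~1]{BGT}.
The uniformity in (c) follows from monotonicity in $s$.
If $\Exp\xi^2<\infty$, then $\mu_t\to0$. Otherwise $U(t)\to\infty$, and (d) follows from
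$\Exp\min(|\xi|,t)\le K+\sqrt{U(t)\P\{|\xi|>K\}}$, valid for every $K$.
\end{proof}

We shall use Chernoff's bounds in the following form. If $Y=\sum Y_i$ with independent $Y_i\in[0,K/\log N]$, then for $\theta>0$
\begin{align}
\P\{Y\ge x\}&\le N^{-\theta x+(e^{\theta K}-1)\Exp Y/K},\label{upper tail}\\
\P\{Y\le x\}&\le N^{\theta x}\exp\Bigl(-\sum\Exp\bigl(1-N^{-\theta Y_i}\bigr)\Bigr).\label{lower tail}
\end{align}

\begin{lemma}\label{quad}
Let $x$ have at most $N$ independent coordinates with $\Exp x_j^2\le\sigma^2$, and let $Q$ be a fixed symmetric matrix. Then
$$\Exp\Bigl|x^TQx-\sum_jQ_{jj}x_j^2\Bigr|\le6\|Q\|\bigl(\sqrt N\sigma^2+\|\Exp x\|^2\bigr).$$
\end{lemma}
\begin{proof}
The off-diagonal part $Q'$ of $Q$ has norm at most $2\|Q\|$. Write $x=x'+\Exp x$. Computing second moments, we see that the
three terms of $x^TQ'x$ have expected absolute values at most $\|Q'\|$ times $\sqrt{2N}\sigma^2$, $2\sigma\|\Exp x\|$ and $\|\Exp x\|^2$.
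\end{proof}

\begin{lemma}\label{conc}
Let $X$ be an $N\times n$ matrix with independent entries, $n\le N$, and let $P$ be either $(I+XX^T)^{-1}$ or $(I+X^TX)^{-1}$.
For $f$ continuous on $[0,1]$ and $\delta>0$, each of $N^{-1}\sum_if(P_{ii})$ and $N^{-1}\tr f(P)$ is within $\delta$ of its mean
with probability at least $1-2e^{-cN}$, where $c=c(f,\delta)>0$.
\end{lemma}
\begin{proof}
We may assume that $f$ is Lipschitz. Deleting a column (respectively, a row) of $X$ changes $P$ by a matrix of rank one and
norm at most one. Both sums are Lipschitz functions of $P$ in the trace norm, so the bounded differences inequality applies.
\end{proof}

Let $\nu_z$ be the Mar\v cenko--Pastur distribution with ratio $z$ and mean one. Its support is $[(1-\sqrt z)^2,(1+\sqrt z)^2]$.

\begin{theor}[{Mar\v cenko--Pastur law; see \cite[Theorem~3.10]{BS}}]\label{MP}
Let $n/N\to z\in(0,1)$, and let $X$ be an $N\times n$ matrix of i.i.d.\ entries whose law may depend on $N$.
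Assume that the entries are bounded by a sequence tending to zero and that $N\Var X_{11}\to\sigma^2\ge0$.
Then the empirical spectral distribution of $X^TX$ converges weakly, in probability, to $\nu_z$ dilated by $\sigma^2$.
\end{theor}

We need two standard forms of the quadratic equation for the Stieltjes transform of $\nu_z$.
First, for $a,b>0$ the limits $g$ of $N^{-1}\tr(bI+X^TX/a)^{-1}$ and $p$ of $N^{-1}\tr(aI+XX^T/b)^{-1}$
form the unique positive solution of
\begin{equation}\label{MP system}
g(b+\sigma^2p)=z,\qquad p(a+\sigma^2g)=1.
\end{equation}
Second, the decreasing function
\begin{equation}\label{MP p}
p_z(x)=1-z-z\int\frac{x}{s-x}\,d\nu_z(s),\qquad0\le x<(1-\sqrt z)^2,
\end{equation}
is the inverse of $p\mapsto p\bigl(1-z/(1-p)\bigr)$, $1-\sqrt z<p\le1-z$.

\begin{lemma}[Esseen \cite{E}]\label{esseen}
Let $Y_1,\dots,Y_n$ be independent real random variables and let $Y_j'$ be an independent copy of $Y_j$. Then,
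with a universal constant $C_{\ref{esseen}}$,
$$\P\Bigl\{\Bigl|\sum_jY_j\Bigr|\le1\Bigr\}\le C_{\ref{esseen}}\Bigl(\sum_j\Exp\min\bigl((Y_j-Y_j')^2,1\bigr)\Bigr)^{-1/2}.$$
\end{lemma}

\section{Random perturbations of an arbitrary matrix}

In the next statement nothing is assumed about $B$, and the bound $t$ on the entries of $W$ does not depend on $N$.

\begin{prop}\label{key}
For every $\Lambda\ge1$ and $\varepsilon\in(0,1)$ there are $t>0$ and $N_0$ with the following property.
Let $N\ge N_0$, $n\le N$ and $a,b\ge1/\Lambda$. Let $B$ be a fixed $N\times n$ matrix, and let $W=(w_{ij})$ be an $N\times n$
matrix of independent centered variables with $|w_{ij}|\le t$ and $\Exp w_{ij}^2\le\Lambda/N$. Put
$$P=(aI+BB^T/b)^{-1},\qquad G=(bI+B^TB/a)^{-1},$$
$$\row=\max_i\sum_jw_{ij}^2(G_{jj}+\varepsilon),\qquad\col=\min_j\sum_iw_{ij}^2(P_{ii}-\varepsilon).$$
Then, with probability at least $1-N^{-1/2}$, either $a-\row-\varepsilon<1/\Lambda$ or
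$$s_n(B+W)^2\ge(a-\row-\varepsilon)(\col-b-\varepsilon).$$
\end{prop}
\begin{proof}
We take $t$ sufficiently small and $N$ sufficiently large in terms of $\Lambda$ and $\varepsilon$.
Index the rows and columns by disjoint sets. Below, $i$ is a row, $j$ is a column, and $k,l$ are of either kind. The matrix
$$H_0=\begin{pmatrix}-aI&B\\B^T&bI\end{pmatrix}$$
has no eigenvalue in $(-a,b)$. Its inverse $R^0$ has diagonal blocks $-P$ and $G$, and $\|R^0\|\le\Lambda$.
Put $r_k=R^0_{kk}+\varepsilon$.

\smallskip
{\it The process.} Let $T_{ij}$ be independent exponential variables of mean one, independent of $W$.
The entry $w_{ij}$ is revealed at time $T_{ij}$. Define
$$E_{ij}=w_{ij}(e_ie_j^T+e_je_i^T)+w_{ij}^2\bigl(r_je_ie_i^T+r_ie_je_j^T\bigr),$$
$$H(s)=H_0+\sum_{T_{ij}\le s}E_{ij}+D(s)I,\qquad R(s)=H(s)^{-1},$$
where $D(0)=0$ and $D'(s)=N^{-4/5}\|R(s)\|_\HS$. We can write
$$H(s)=\begin{pmatrix}-\diag(a_i)&X\\X^T&\diag(b_j)\end{pmatrix},\qquad K=\diag(b_j)+X^T\diag(a_i)^{-1}X,$$
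with $a_i,b_j,X$ depending on $s$. Let $\sigma$ be the minimum of $S=3\log N$ and the first time at which one of the following occurs:
\begin{equation}\label{stop}
\max_k(R_{kk}-R^0_{kk})\ge\varepsilon/2,\qquad D\ge\varepsilon,\qquad\min_ia_i<1/\Lambda.
\end{equation}

Initially $K\succ0$. As long as $K\succ0$ and $s<\sigma$, the block inversion formula shows that $R$ is the sum of
$\diag(-1/a_i)\oplus0$ and a positive semidefinite matrix. Hence $R+\Lambda I\succeq0$ and $R_{kk}\le2\Lambda$.
The absolute value of the matrix $R$ is then $\preceq R+2\Lambda I$, and we get
\begin{equation}\label{apriori}
|R_{kl}|\le3\Lambda,\qquad(R^2)_{kk}\le4\Lambda\|R\|_\HS.
\end{equation}
In particular, $H$ cannot become singular between jumps.

Consider a jump at $(i,j)$ from such a state. Write $w=w_{ij}$, $V=(e_i\ e_j)$, $E_{ij}=VEV^T$, $\tilde R=V^TRV$ and
$J=\bigl(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\bigr)$. For small $t$ we have $\|\tilde RE\|\le1/2$.
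So $H+xE_{ij}$ is invertible for $0\le x\le1$, and $a_i$ stays positive. By continuity, the process is well defined
and $K\succ0$ on the whole of $[0,\sigma]$. The jump changes $R$ by $-RVFV^TR$, where
\begin{align*}
F&=E(I+\tilde RE)^{-1}=E-w^2J\tilde RJ+O_\Lambda(|w|^3)\\
&=(w-w^2R_{ij})J+w^2\diag(r_j-R_{jj},\,r_i-R_{ii})+O_\Lambda(|w|^3).
\end{align*}
In particular, the entries of $R(\sigma)$ are at most $4\Lambda$ in absolute value.
Before the jump, $r_k-R_{kk}\ge\varepsilon/2$ for all $k$. Thus, for small $t$, we have $F\succeq(w-w^2R_{ij})J$, and the
increment of $R_{kk}$ is at most
$$Y_{ij}^k=-2(w-w^2R_{ij})R_{ki}R_{kj}.$$
Note that $|Y^k_{ij}|\le4|wR_{ki}R_{kj}|\le36\Lambda^2t$. Taking expectations over $w$ with $R$ fixed, and using the
Cauchy--Schwarz inequality and \eqref{apriori}, we obtain
\begin{align}
\sum_{i,j}|\Exp Y^k_{ij}|&\le\frac{2\Lambda}N\sum_{i,j}|R_{ij}R_{ki}R_{kj}|\le\frac{2\Lambda}N\|R\|_\HS(R^2)_{kk},\label{first}\\
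\sum_{i,j}\Exp(Y^k_{ij})^2&\le\frac{16\Lambda}N\bigl((R^2)_{kk}\bigr)^2\le\frac{64\Lambda^2}N\|R\|_\HS(R^2)_{kk}.\label{second}
\end{align}
Each unrevealed entry appears at rate one and has its original law. Between jumps,
\begin{equation}\label{flow}
\frac{d}{ds}R_{kk}=-N^{-4/5}\|R\|_\HS(R^2)_{kk}.
\end{equation}

\smallskip
{\it The diagonal of $R$.} Let $\mu=4\varepsilon^{-1}\log N$, and let $t$ be so small that $\exp(36\Lambda^2t\mu)\le N^{1/10}$.
By \eqref{first}--\eqref{flow} and the inequality $e^x\le1+x+x^2e^{|x|}$, the drift of
$Z_k=\exp\bigl(\mu(R_{kk}-R^0_{kk})\bigr)$ before time $\sigma$ is at most
$$\mu Z_k\|R\|_\HS(R^2)_{kk}\Bigl(\frac{2\Lambda+64\Lambda^2\mu N^{1/10}}N-N^{-4/5}\Bigr)\le0.$$
So $Z_k$, stopped at $\sigma$, is a bounded supermartingale starting from $1$. Since $e^{\mu\varepsilon/2}=N^2$,
the first condition in \eqref{stop} holds at time $\sigma$ with probability at most $2/N$.

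\smallskip
{\it The shift $D$.} Summing \eqref{first} and \eqref{flow} over $k$, we see that the drift of $\tr R$ is at most
$-\frac12N^{-4/5}\|R\|_\HS^3$. As $\tr R^0-\tr R(\sigma)\le10\Lambda N$, it follows that
$$\Exp\int_0^\sigma(D')^3\,ds=N^{-8/5}\,\Exp\int_0^\sigma N^{-4/5}\|R\|_\HS^3\,ds\le20\Lambda N^{-3/5}.$$
By the inequalities of H\"older and Markov, $\P\{D(\sigma)\ge\varepsilon\}\le20\Lambda S^2\varepsilon^{-3}N^{-3/5}$.

\smallskip
{\it Conclusion.} We also have $\P\{\max T_{ij}>S\}\le1/N$. The three exceptional events have total probability at most $N^{-1/2}$.
Suppose that none of them occurs and that $a-\row-\varepsilon\ge1/\Lambda$. Since $r_j>0$, we have
$a_i>a-\row-\varepsilon$ on $[0,\sigma]$, so the third condition in \eqref{stop} is not met either.
Therefore $\sigma=S$. At that time $X=B+W$ and $b_j\le b-\col+\varepsilon$, and $K\succ0$ gives
$$\frac{X^TX}{a-\row-\varepsilon}\succeq X^T\diag(a_i)^{-1}X\succeq(\col-b-\varepsilon)I.\qedhere$$
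\end{proof}

\section{Splitting the matrix and proof of Theorem~\ref{main}}

Throughout this section $\xi$ satisfies \eqref{assumption}, $A$ is an $N\times n$ matrix of independent copies of $\xi$,
and $n/N\to z\in(0,1)$. Put $\ell=u(N/\log N)$, so that
$$M_N=\ell^2\log N=NU(\ell).$$

\smallskip
{\it Lower bounds} will come from the following splitting. Given a level $T$, call the position $(i,j)$ {\it large} if $|a_{ij}|>T$.
Let $B_{ij}=a_{ij}/\sqrt{M_N}$ at the large positions and $B_{ij}=\mu_T/\sqrt{M_N}$ elsewhere, and put $W=A/\sqrt{M_N}-B$.
Conditionally on $B$, the entries of $W$ are independent and centered. They vanish at the large positions. The others are distributed as
$$w=(\xi-\mu_T)/\sqrt{M_N}\ \mbox{ conditioned on }|\xi|\le T,\qquad\mbox{so that}\quad w^2\le\frac{4(T/\ell)^2}{\log N}.$$
Our choices of $T$ will satisfy $N\P\{|\xi|>T\}=O(\log N)$. Hence w.h.p.\ each row and each column has at most $\sqrt N$
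large positions. We always condition on a matrix $B$ with this property.

\smallskip
{\it Upper bounds} will come from single columns. Let $k=\lfloor N/\log N\rfloor$, and let $A'$ consist of the first $n-k$ columns of $A$.
Given $A'$, the remaining columns are independent. So, to prove that $s_n(A)^2\le\lambda M_N$ w.h.p., it suffices to show that for
some $c>0$ an independent column $x$ satisfies
\begin{equation}\label{test}
\P\bigl\{s_{n-k+1}\bigl((A'\ x)\bigr)^2\le\lambda M_N\bigm|A'\bigr\}\ge N^{-1+c}\quad\mbox{w.h.p.}
\end{equation}

\smallskip
We start with $\beta<1$. Put $m=z/(\Gamma(1+\beta)y_z)$. Integration by parts in the definition of $y_z$ and a maximization in $\theta$ give
\begin{equation}\label{m kappa}
m=\frac1{\Gamma(\beta)}\int_0^\infty s^{\beta-1}e^{-s-y_zs^\beta}ds,\qquad
\kappa_\beta(z)=\max_{\theta>0}\frac{\Gamma(2-\beta)m\theta^\beta-1}\theta.
\end{equation}
The next lemma uses the fixed point computation for heavy-tailed resolvents from \cite{BDG,BCC}; we include the proof of the version we need.

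\begin{lemma}\label{stable}
Let $\beta<1$ and $P^\eta=\bigl(I+AA^T/(\eta L_N)\bigr)^{-1}$. For every $\delta>0$ there is $\eta>0$ such that w.h.p.
$$\Bigl|\frac1N\sum_i(P^\eta_{ii})^\beta-m\Bigr|\le\delta,\qquad\frac1N\tr P^\eta\le1-z+\delta.$$
The same holds if $A$ is replaced by a matrix $\tilde A$ with i.i.d.\ entries such that
$\Exp\|A-\tilde A\|_\HS^2=o(NL_N)$.
\end{lemma}
\begin{proof}
Let $x$ have at most $N$ independent coordinates distributed as $\xi/u(N)$. For fixed $s\ge0$, uniformly over matrices $Q\succeq0$ of bounded norm,
\begin{equation}\label{laplace}
\Exp e^{-sx^TQx}=\exp\Bigl(-\Gamma(2-\beta)s^\beta\frac1N\sum_jQ_{jj}^\beta\Bigr)+o(1).
\end{equation}
Indeed, $\P\{\max|x_j|>K\}\le K^{-2\beta}+o(1)$. After truncation at $K$, the coordinates have second moments $O(1/N)$, and the
mean vector has norm $o(1)$ by Lemma~\ref{rv}(d). Hence Lemma~\ref{quad} shows that $x^TQx-\sum Q_{jj}x_j^2\to0$ in probability,
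and \eqref{laplace} follows from Lemma~\ref{rv}(c).

Fix $\eta$ and put $X=A/u(N)$. We have $P^\eta_{11}=(1+x^TQx)^{-1}$, where $x$ is the first row of $X$, $Q=(\eta I+X_1^TX_1)^{-1}$,
and $X_1$ is $X$ without that row. Let $y_N=\Gamma(2-\beta)N^{-1}\Exp\sum_jQ_{jj}^\beta$. By Lemma~\ref{conc} and \eqref{laplace},
for $\gamma\in\{\beta,1\}$,
\begin{equation}\label{moments}
\Exp(P^\eta_{11})^\gamma=\frac1{\Gamma(\gamma)}\int_0^\infty s^{\gamma-1}e^{-s-y_Ns^\beta}\,ds+o(1).
\end{equation}
On the other hand, $\tr P^\eta=N-n+\tr(I+X^TX/\eta)^{-1}$. The first diagonal entry of the last matrix is $(1+\tilde x^T\tilde Q\tilde x/\eta)^{-1}$.
Here $\tilde x$ is the first column of $X$, and $\tilde Q$ is the matrix $P^\eta$ formed without this column. Since $0\preceq\tilde Q\preceq I$,
we have $\sum\tilde Q_{ii}^\beta\ge\tr\tilde Q\ge N-n$. Thus \eqref{laplace} gives
$$0\le\Exp P^\eta_{11}-(1-n/N)\le\int_0^\infty\exp\bigl(-s-\Gamma(2-\beta)(1-z)(s/\eta)^\beta\bigr)ds+o(1).$$
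The integral tends to zero with $\eta$. By \eqref{moments} with $\gamma=1$, all limit points of $y_N$ are close to $y_z$ when $\eta$ is small.
By \eqref{moments} with $\gamma=\beta$ and \eqref{m kappa}, all limit points of $\Exp(P^\eta_{11})^\beta$ are then close to $m$.
Lemma~\ref{conc} gives the first assertion.

The matrix $-(I+YY^T)^{-1}$ is a block of the inverse of $\bigl(\begin{smallmatrix}-I&Y\\Y^T&I\end{smallmatrix}\bigr)$, and this inverse
has norm at most one. So it is a $\sqrt2$-Lipschitz function of $Y$ in the Hilbert--Schmidt norm.
Therefore, passing to $\tilde A$ changes the means of both averages by $o(1)$, and Lemma~\ref{conc} applies again.
\end{proof}

\begin{prop}\label{heavy}
If $\beta<1$, then $s_n(A)^2/M_N\to\kappa_\beta(z)$ w.h.p.
\end{prop}
\begin{proof}
{\it Lower bound.} Let $0<\lambda<\kappa_\beta(z)$. By \eqref{m kappa} we can fix $\theta,K>0$ such that
\begin{equation}\label{exponent}
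\theta\lambda-\Gamma(2-\beta)m\theta^\beta+K^{-2\beta}<-1.
\end{equation}
Split the matrix at the level $T=K\ell$. Fix $\delta\in(0,1/4)$, and take $a=1$, $b=\delta$ in Proposition~\ref{key}.
Since $\Exp w^2\le2U(T)/M_N=O(1/N)$, we can choose $\Lambda\ge1/\delta$ with $\Exp w^2\le\Lambda/N$. Also $|w|\to0$ uniformly.

Lemma~\ref{stable} applies to $\tilde A=\sqrt{M_N}B$, because $v_N\to0$. Our matrix $P$ is $P^{\delta v_N}$ for $\tilde A$.
Hence $P\preceq P^\eta$ for every fixed $\eta$ and large $N$, while $\tr P=N-n+\delta\tr G\ge N-n$. It follows that $N^{-1}\tr G$ and
$N^{-1}\sum_i|P^\eta_{ii}-P_{ii}|$ are w.h.p.\ as small as we wish for a suitable $\eta$. Consequently,
\begin{equation}\label{PG}
\frac1N\sum_iP_{ii}^\beta\to m,\qquad\frac1N\tr G\to0\quad\mbox{w.h.p.}
\end{equation}

By Lemma~\ref{rv}(d), $\Exp|(\xi-\mu_T)^2-\xi^2|\one_{\{|\xi|\le T\}}=o(U(\ell))$. So Lemma~\ref{rv}(a),(c) gives, uniformly for $0\le s\le\theta$,
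$$\frac N{\log N}\,\Exp\bigl(1-N^{-sw^2}\bigr)\ge\Gamma(2-\beta)s^\beta-K^{-2\beta}-o(1).$$
Apply \eqref{lower tail} to $\sum_iw_{ij}^2P_{ii}$, conditionally on $B$. The large positions change the exponent by $o(1)$.
In view of \eqref{exponent} and \eqref{PG}, a union bound over $j$ shows that w.h.p.\ $\min_j\sum_iw_{ij}^2P_{ii}\ge\lambda$.

Next, consider the sums $\sum_jw_{ij}^2(G_{jj}+\varepsilon)$ and $\varepsilon\sum_iw_{ij}^2$. Their terms are at most
$4K^2(1+1/\delta)/\log N$, and by \eqref{PG} their conditional means are w.h.p.\ at most $2\Lambda\varepsilon$.
Use \eqref{upper tail} with parameter $3/\delta$. If $\varepsilon\le\delta$ is small enough in terms of $K,\delta,\Lambda$,
then each sum exceeds $\delta$ with conditional probability at most $N^{-2}$. Thus w.h.p.\ $\row\le\delta$ and $\col\ge\lambda-\delta$.
Proposition~\ref{key} yields $s_n(A)^2/M_N\ge(1-2\delta)(\lambda-3\delta)$ w.h.p., and $\delta$ was arbitrary.

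\smallskip
{\it Upper bound.} Fix $m'>m$ and put $\gamma=\Gamma(2-\beta)m'$. By Lemma~\ref{stable} there is $\eta$ such that the matrix $P^\eta$ formed from $A'$
satisfies $N^{-1}\sum(P^\eta_{ii})^\beta\le(m+m')/2$ w.h.p. Condition on such an $A'$, and choose $h$ so that
$Q=P^\eta+hI$ satisfies $N^{-1}\sum Q_{ii}^\beta=m'$. Then $(m'-m)/2\le h^\beta\le m'$.
The matrix $Q$ dominates the projection onto the orthogonal complement of the range of $A'$. Hence
$s_{n-k+1}((A'\ x))^2\le x^TQx$.

Put $Y=\sum Q_{ii}x_i^2/M_N$. By Lemma~\ref{rv}(c), for every $\theta>0$,
\begin{equation}\label{mgf}
\Exp N^{-\theta Y}=N^{-\gamma\theta^\beta+o(1)}.
\end{equation}
Let $\P_\theta$ be the law of $x$ tilted by $N^{-\theta Y}$. Markov's inequality and \eqref{mgf}, applied at points on both sides of $\theta$,
show that $Y\to Y_\theta:=\beta\gamma\theta^{\beta-1}$ in $\P_\theta$-probability. Under $\P_\theta$ the coordinates of $x$ are independent, with
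densities at most $2\exp(-\theta hx_i^2/\ell^2)$ relative to the law of $\xi$. Therefore
$\Exp_\theta x_i^2=O(U(\ell))$ and $\Exp_\theta|x_i|=O(\Exp\min(|\xi|,\ell))$.
By Lemmas~\ref{rv}(d) and~\ref{quad}, $x^TQx/M_N-Y\to0$ in $\P_\theta$-probability. Undoing the tilt, we get for every $\delta>0$
$$\P\{x^TQx\le(Y_\theta+\delta)M_N\}\ge\tfrac12N^{\theta(Y_\theta-\delta)}\,\Exp N^{-\theta Y}
=N^{-(1-\beta)\gamma\theta^\beta-\theta\delta-o(1)}.$$
All these estimates are uniform in $A'$. So \eqref{test} holds for every $\lambda>Y_\theta$, provided that $(1-\beta)\gamma\theta^\beta<1$.
The infimum of $Y_\theta$ over such $\theta$ is $\beta(1-\beta)^{1/\beta-1}\gamma^{1/\beta}$, which tends to $\kappa_\beta(z)$ as $m'\downarrow m$.
\end{proof}

\begin{prop}\label{normal}
If $\beta=1$, then $s_n(A)^2/M_N-\psi(z,v_N)\to0$ w.h.p.
\end{prop}
\begin{proof}
Passing to a subsequence, assume that $v_N\to v\in[0,1]$. The function $U$ is slowly varying, so by Lemma~\ref{rv}(a)
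we can choose levels $T=o(\ell)$ and $T'=o(u(N))$ such that $T\to\infty$, $T\le T'$ and
$$U(T)\sim U(\ell),\qquad N\P\{|\xi|>T\}=o(\log N),$$
$$U(T')\sim U(u(N)),\qquad N\P\{|\xi|>T'\}\to0.$$
Split the matrix at the level $T$. Then $w^2=o(1/\log N)$ uniformly, and $N\Exp w^2\to1$ by Lemma~\ref{rv}(a),(d).

The expected number of entries of $A$ exceeding $T'$ in absolute value is $o(N)$. So, up to perturbations of expected rank $o(N)$,
the matrices $A/u(N)$ and $\sqrt{v_N}B$ have i.i.d.\ entries distributed as
$$\xi\one_{\{|\xi|\le T'\}}/u(N)\quad\mbox{and}\quad(\xi-\mu_T)\one_{\{T<|\xi|\le T'\}}/u(N).$$
These variables are uniformly $o(1)$, and their variances are $(1+o(1))/N$ and $(1-v+o(1))/N$.
By Theorem~\ref{MP}, the spectral distributions of $A^TA/L_N$ and $v_NB^TB$ converge to $\nu_z$ and to $\nu_z$ dilated by $1-v$, respectively.
By Lemma~\ref{conc}, the convergence holds w.h.p.\ for each continuous test function with a finite limit at infinity.

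\smallskip
{\it Lower bound.} Fix $a,b>0$, and suppose that $N^{-1}\tr G\to g<a$ and $N^{-1}\tr P\to p$ w.h.p.
The sums defining $\row$ and $\col$ have terms $o(1/\log N)$ and conditional variances $o(1/\log N)$.
By Bernstein's inequality and a union bound, $\row\to g+z\varepsilon$ and $\col\to p-\varepsilon$ w.h.p.
Proposition~\ref{key}, with $\Lambda$ large and $\varepsilon$ small, shows that for every $\delta>0$
\begin{equation}\label{lehner}
s_n(A)^2/M_N\ge(a-g)(p-b)-\delta\quad\mbox{w.h.p.}
\end{equation}
If $v=0$, then the eigenvalues of $B^TB$ escape to infinity, except for a vanishing proportion. For $a=1$ and any $b$ we have $g=0$ and $p=1-z$.
Letting $b\to0$ gives the bound $1-z=\psi(z,0)$.

If $v>0$, take $x\in(z,1)$ with $(1-v)x<z$, and put
$$a=1-(1-v)x,\qquad b=\frac{z-(1-v)x}{vx}.$$
The solution of \eqref{MP system} with $\sigma^2=(1-v)/v$ is $g=vx$, $p=1$. Hence
$$(a-g)(p-b)=(1-x)(1-z/x)/v.$$
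The supremum over admissible $x$ is approached at $x=\sqrt z$ if $v\ge1-\sqrt z$, and at $x=z/(1-v)$ otherwise.
In both cases it equals $\psi(z,v)$.

\smallskip
{\it Upper bound.} For $v\ge1-\sqrt z$ it follows from the convergence to $\nu_z$. Let $v<1-\sqrt z$, write $\psi=\psi(z,v)$, and take
$\lambda>\psi$ with $\lambda v<(1-\sqrt z)^2$. We verify \eqref{test}. We may assume that $A'^TA'\succ\lambda M_NI$, as otherwise the
event in \eqref{test} is certain. The Schur complement of $A'^TA'-\lambda M_NI$ in $(A'\ x)^T(A'\ x)-\lambda M_NI$ equals
$$x^TQ_0x-\lambda M_N,\qquad Q_0=\lambda M_N(\lambda M_NI-A'A'^T)^{-1}.$$
The eigenvalues of $Q_0$ are $1$, with multiplicity $N-n+k$, and the numbers $-\lambda v_N/(s-\lambda v_N)$, where $s$ runs over the
spectrum of $A'^TA'/L_N$. Fix $K>1$ larger than $\lambda v/((1-\sqrt z)^2-\lambda v)$. Obtain $Q\succeq Q_0$ by replacing
all eigenvalues below $-K$ by $-K$. The spectral distribution of $A'^TA'/L_N$ converges to $\nu_z$, so by \eqref{MP p}, w.h.p.,
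$$N^{-1}\tr Q\to p_z(\lambda v)\le p_z(\psi v)=\psi<\lambda.$$
The event $\max|x_i|\le T$ has probability $N^{-o(1)}$. Conditionally on it, Lemma~\ref{quad} and Chebyshev's inequality give
$x^TQx/M_N-N^{-1}\tr Q\to0$ in probability, uniformly over $\|Q\|\le K$.
So the Schur complement is negative with probability $N^{-o(1)}$, and \eqref{test} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $s(N,n)$ be the smallest singular value of the $N\times n$ corner of the array. It is non-decreasing in $N$ and non-increasing in $n$.
Fix a small $\delta>0$ and put $N^{(k)}=\lfloor(1+\delta)^k\rfloor$. If $n$ is large and $N^{(k)}\le N_n\le N^{(k+1)}$, then
$$s\bigl(N^{(k)},\lceil(z+\delta)N^{(k+1)}\rceil\bigr)\le s_n(A_n)\le s\bigl(N^{(k+1)},\lfloor(z-\delta)N^{(k)}\rfloor\bigr).$$
Propositions~\ref{heavy} and~\ref{normal} apply to the two outer sequences, with limiting ratios $(z+\delta)(1+\delta)$ and $(z-\delta)/(1+\delta)$.
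The exceptional probabilities are summable in $k$, so by the Borel--Cantelli lemma the corresponding asymptotics hold almost surely.
Now $M_N$ is regularly varying and $v_N$ is slowly varying. The function $\kappa_\beta$ is continuous, and $\psi$ is continuous and positive
on $(0,1)\times[0,1]$. Letting $\delta\to0$ along a sequence completes the proof.
\end{proof}

\section{Arbitrary distributions and proof of Theorem~\ref{general}}

In this section $\xi$ is arbitrary, $X\in\R^n$ is a vector of independent copies of $\xi$, $\tau\in(0,1]$, and
$$\omega=\Exp\min\bigl((\xi-\xi')^2,\tau\bigr).$$
We first estimate how much an inverse matrix decreases when a new row is added.

\begin{lemma}\label{gain}
For $L\ge1$ and $p\in(0,1)$ there is $c_{\ref{gain}}=c_{\ref{gain}}(L,p)>0$ with the following property.
Let $S\succeq0$ be an $n\times n$ matrix with $\P\{X^TSX\le L\}\ge p$, let $h\in\R^n$, and put
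$\Phi=\langle h,X\rangle^2/(1+X^TSX)$.
\begin{enumerate}
\item[{\rm(a)}] If $S_{jj}\le L/\tau$ for all $j$, then $\Exp\Phi\ge c_{\ref{gain}}\,\omega\|h\|^2$.
\item[{\rm(b)}] If $S_{jj}\le L$ and $|h_j|\le L$ for all $j$, then $\Exp\min(\Phi,\tau)\ge c_{\ref{gain}}\min(\omega\|h\|^2,\tau)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Below, $c$ and $C$ are positive constants depending only on $L$ and $p$. Put $d(x)=(1+x^TSx)^{1/2}$ and $f(x)=\langle h,x\rangle/d(x)$.
Then $\Exp\,d(X)^{-1}\ge c$, and we may assume that $\Exp\Phi=\Exp f(X)^2$ is finite.
Let $X^j$ be $X$ with its $j$-th coordinate resampled, and set
$$y_j=X_j-X^j_j,\qquad\theta_j=\min\bigl(1,|y_j|S_{jj}^{1/2}\bigr),\qquad\Delta=\sum_j\Exp\theta_j^2.$$

We claim that $\Delta\le C$. Let $g$ be an independent centered Gaussian vector with covariance $S$.
Conditioning on $X$ gives $\P\{|\langle g,X\rangle|\le1\}\ge c$. For $\epsilon\in(0,1)$ we have $\P\{g_j^2<\epsilon S_{jj}\}\le\sqrt\epsilon$.
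By Markov's inequality, outside an event of probability at most $2\sqrt\epsilon$,
$$\sum_j\Exp\bigl(\min(g_j^2y_j^2,1)\bigm|g\bigr)\ge\epsilon\sum_j\one_{\{g_j^2\ge\epsilon S_{jj}\}}\Exp\theta_j^2\ge\epsilon\Delta/2.$$
Lemma~\ref{esseen}, applied conditionally on $g$, gives $c\le2\sqrt\epsilon+C_{\ref{esseen}}(\epsilon\Delta/2)^{-1/2}$.
Taking $\epsilon$ small proves the claim.

Let $m_0$ be a median of $\xi$, let $\chi$ be the nearest point map onto the interval $[m_0-\sqrt\tau,m_0+\sqrt\tau]$, and put $V=\Var\chi(\xi)$. Then
$$2V=\Exp(\chi(\xi)-\chi(\xi'))^2\ge\tfrac12\Exp\min\bigl((\xi-m_0)^2,\tau\bigr)\ge\omega/8.$$
Put $D_j=\chi(X_j)-\chi(X^j_j)$ and $Z=\sum_jh_j(\chi(X_j)-\Exp\chi(\xi))$. By exchangeability,
\begin{equation}\label{cov}
\Exp f(X)Z=\frac12\sum_jh_j\,\Exp D_j\bigl(f(X)-f(X^j)\bigr).
\end{equation}
Since $d\ge1$ and $|d(X)-d(X^j)|\le|y_j|S_{jj}^{1/2}$, we can write
$$f(X)-f(X^j)=\frac{h_jy_j}{\max(d(X),d(X^j))}+r_j,\qquad|r_j|\le\theta_j\bigl(|f(X)|+|f(X^j)|\bigr).$$
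We have $D_jy_j\ge0$ and $|D_j|\le\min(|y_j|,2\sqrt\tau)$. Therefore
$$\frac{D_jy_j}{\max(d(X),d(X^j))}\ge\frac{|D_j|\,|y_j|}{d(X)(1+|y_j|\sqrt{L/\tau})}\ge\frac{D_j^2}{d(X)(1+2\sqrt L)}.$$
As $\Exp(D_j^2\mid X)\ge V$, these terms contribute at least $cV\|h\|^2$ to \eqref{cov}.
The terms $r_j$ contribute at most $\Exp\bigl(|f(X)|\sum_j|h_j|Y_j\bigr)$ in absolute value, where the variables
$Y_j=\Exp(|D_j|\theta_j\mid X_j)$ are independent. They satisfy $(\Exp Y_j)^2\le2V\Exp\theta_j^2$ and $\Exp Y_j^2\le2V$, so
$$\Bigl\|\sum_j|h_j|Y_j\Bigr\|_{L^2}\le\sqrt{2V}\,\|h\|\,(\sqrt\Delta+1).$$
Also $\|Z\|_{L^2}=\sqrt V\|h\|$. Altogether, $cV\|h\|^2\le C\sqrt V\|h\|\,\|f(X)\|_{L^2}$, which proves (a).

(b) If $\P\{X^TSX\le L,\ \langle h,X\rangle^2>\tau\}\ge p/2$, then $\Exp\min(\Phi,\tau)\ge p\tau/(2+2L)$.
Otherwise the matrix $S'=S+hh^T/\tau$ satisfies $\P\{X^TS'X\le L+1\}\ge p/2$ and $S'_{jj}\le(L+L^2)/\tau$.
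Since $\langle h,X\rangle^2/(1+X^TS'X)\le\min(\Phi,\tau)$, it remains to apply (a) to $S'$.
\end{proof}

\begin{lemma}\label{start}
Let $B$ be an $N_1\times n$ matrix of independent copies of $\xi$, where $1-n/N_1\ge p>0$. Put
$$F(B)=\Exp_X\bigl(1+X^T(I+B^TB)^{-1}X\bigr)^{-1}.$$
Then $\P\{F(B)<p/2\}\le12/(p^2N_1)$.
\end{lemma}
\begin{proof}
Let $P=(I+BB^T)^{-1}$, so that $\tr P\ge pN_1$. Write $\Exp_i$ for the expectation over row $i$, and use the superscript $(l)$ for
objects formed without row $l$. By the Schur complement formula, $\Exp_iP_{ii}=F(B^{(i)})\le F(B)$.
Hence $F(B)\ge p-N_1^{-1}\sum Z_i$, where $Z_i=P_{ii}-\Exp_iP_{ii}$.
For $i\ne l$ we have $P_{ii}-P^{(l)}_{ii}=P_{il}^2/P_{ll}$, and these numbers sum over $i$ to at most one because $P^2\preceq P$.
Since $\Exp Z_i^{(l)}Z_l=0$ and $|Z_l|\le1$,
$$\sum_{i\ne l}|\Exp Z_iZ_l|\le\sum_{i\ne l}\Exp|Z_i-Z_i^{(l)}|\le2.$$
Thus $\Exp(\sum Z_i)^2\le3N_1$, and Chebyshev's inequality finishes the proof.
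\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
By scaling, let $s=1$. Put $\tau=1/\log n$, so that $q(1)=N\omega$. We take $C$, and hence $n$, large in terms of $z$.

\smallskip
(b) Let $y$ be the difference of two columns of $A$. Then $s_n(A)^2\le\|y\|^2/2$.
We have $\P\{y_i^2>\tau\}\le\omega/\tau\le(\log n)/(CN)\le1/2$, so the event $\max y_i^2\le\tau$ has probability at least $n^{-2/C}$.
Conditionally on it, $\|y\|^2$ has mean at most $2N\omega\le1$. Hence $\P\{\|y\|^2\le2\}\ge n^{-2/C}/2$.
Considering $\lfloor n/2\rfloor$ disjoint pairs of columns gives (b).

\smallskip
(a) Let $B$ consist of the first $N_1=\lceil(n+N)/2\rceil$ rows of $A$. Denote the others by $X_0,\dots,X_{J-1}$, where $J=N-N_1\ge(1-z)N/3$.
Put $p=(1-z)/2$, $L=4/p$ and $\delta=4/J$. Define
$$K_0=I+B^TB,\qquad K_{k+1}=K_k-\delta_kI+X_kX_k^T,\qquad G_k=K_k^{-1},$$
where $\delta_k=\delta$ if $\|G_k\|\le N/\log^2n$ and $\delta_k=0$ otherwise. In the second case we call step $k$ {\it idle}.
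Since $\delta_k\|G_k\|\le1/2$, all the matrices $K_k$ are positive definite. If at most $J/2$ steps are idle, then $\sum\delta_k\ge2$, and
$K_J\succ0$ gives $s_n(A)\ge1$. So it suffices to bound the number of idle steps.

Put $S_k=(K_k-\delta_kI)^{-1}$. Then $G_k\preceq S_k\preceq2G_k$ and $S_k-G_k\preceq\delta_kS_k^2$.
By the Sherman--Morrison formula, for $y\in\R^n$ and $h=S_ky$,
\begin{equation}\label{step}
y^TG_{k+1}y\le y^TG_ky+\delta_k\|h\|^2-\frac{\langle h,X_k\rangle^2}{1+X_k^TS_kX_k}.
\end{equation}
Let $\mathcal Y=\{y:\ y^TG_0y\le L\}$. This set contains $e_1,\dots,e_n$. By Lemma~\ref{start}, with probability $1-O_z(1/N)$ we have
$\P_X\{X\in\mathcal Y\}\ge F(B)-1/L\ge p/4$. Condition on such a matrix $B$. Let $\sigma$ be the first $k\le J$ at which one of the conditions
$$\max_j(G_k)_{jj}\le2L,\qquad\P_X\{X^TG_kX\le2L\}\ge p/8$$
fails, with $\sigma=J+1$ if there is none. For $k<\sigma$, Lemma~\ref{gain} applies to $S_k$ with the constant $c=c_{\ref{gain}}(4L,p/8)$.
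Choose $C$ so large that $\omega\ge C/N$ implies $c\omega\ge2\delta$.

Fix $y\in\mathcal Y$. If $k<\min(\sigma,J)$ and $y^TG_ky\le2L$, then $h=S_ky$ satisfies $|h_j|\le4L$. Moreover,
$\delta_k\|h\|^2\le8L\delta N/\log^2n\le c\tau/2$, and hence
$$\delta_k\|h\|^2\le\frac c2\min(\omega\|h\|^2,\tau).$$
Combine this with \eqref{step}, Lemma~\ref{gain}(b) and the inequality $e^{-x}\le1-\frac12\min(x,1)$, $x\ge0$. We find that
$\exp(y^TG_ky/\tau)$ is a supermartingale when stopped at $\sigma$ or when $y^TG_ky$ first exceeds $2L$.
So the event
$$\mathcal E_y=\{y^TG_ky>2L\mbox{ for some }k\le\min(\sigma,J)\}$$
has probability at most $e^{-L/\tau}\le n^{-4}$. If $\sigma\le J$, then either some $\mathcal E_{e_j}$ occurs, or the set of $y\in\mathcal Y$
for which $\mathcal E_y$ occurs has measure at least $p/8$ under the law of $X$. By Fubini's theorem and Markov's inequality,
$\P\{\sigma\le J\}\le n^{-3}+8n^{-4}/p$.

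Finally, sum \eqref{step} over $y=e_1,\dots,e_n$ and use Lemma~\ref{gain}(a). For $k<\min(\sigma,J)$,
$$\Exp(\tr G_{k+1}\mid X_0,\dots,X_{k-1})\le\tr G_k-\delta\tr S_k^2.$$
We have $\tr G_0\le n$, and $\tr S_k^2\ge N^2/\log^4n$ at an idle step. Thus the expected number of idle steps before $\sigma$ is at most
$n\log^4n/(\delta N^2)$, and this number exceeds $J/2$ with probability at most $(\log^4n)/n$.
The exceptional probabilities add up to less than $n^{-1/2}$.
\end{proof}

\begin{rem}\label{example}
The regularity assumption in Theorem~\ref{main} cannot simply be dropped, even if only the order of magnitude is sought.
Let $n=\lfloor zN\rfloor$, and consider the $N\times n$ matrix whose i.i.d.\ entries equal $\pm1$ with probability $\pi/2$ each and vanish otherwise.
By Theorem~\ref{general}(a) and continuity in $\pi$, for large $N$ there is $\pi(N)=O(N^{-1}\log N)$ for which this matrix has rank $n$
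with probability exactly $1/2$. Choose $N_k$ growing so fast that the numbers $\pi_k=\pi(N_k)$ satisfy $\sum\pi_k\le1$ and
$N_k^2\sum_{l>k}\pi_l\to0$. Let $\xi=\pm t_k$ with probability $\pi_k/2$ each, and $\xi=0$ otherwise, where $t_k$ is increasing.

For $N=N_k$, with probability $1-o(1)$ we have $A=t_kS+E$, where $S$ is the above sign matrix and $\|E\|\le N_kt_{k-1}$.
If $S$ has rank less than $n$, then $s_n(A)\le N_kt_{k-1}$. If $S$ has rank $n$, then $s_n(A)\ge kN_kt_{k-1}$, provided that
$t_k$ grows fast enough, because $S$ takes finitely many values. Each case has probability $1/2$.
So for no deterministic normalization is $s_n(A)$ bounded away from both zero and infinity in probability.
\end{rem}

\begin{thebibliography}{99}

\bibitem{ADK} J.~Alt, R.~Ducatez and A.~Knowles, Extremal eigenvalues of critical Erd\H os--R\'enyi graphs, Ann. Probab. {\bf 49} (2021).

\bibitem{BS} Z.~D.~Bai and J.~W.~Silverstein, {\it Spectral analysis of large dimensional random matrices}, 2nd ed., Springer, 2010.

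\bibitem{BY} Z.~D.~Bai and Y.~Q.~Yin, Limit of the smallest eigenvalue of a large dimensional sample covariance matrix, Ann. Probab. {\bf 21} (1993).

\bibitem{BaS} J.~Baik and J.~W.~Silverstein, Eigenvalues of large sample covariance matrices of spiked population models, J. Multivariate Anal. {\bf 97} (2006).

\bibitem{BLX1} Z.~Bao, J.~Lee and X.~Xu, Phase transition for the smallest eigenvalue of covariance matrices, arXiv:2308.09581.

\bibitem{BLX2} Z.~Bao, J.~Lee and X.~Xu, Phase transition for the bottom singular vector of rectangular random matrices, arXiv:2409.01819.

\bibitem{BSS} J.~Batson, D.~A.~Spielman and N.~Srivastava, Twice-Ramanujan sparsifiers, SIAM J. Comput. {\bf 41} (2012).

\bibitem{BDG} S.~Belinschi, A.~Dembo and A.~Guionnet, Spectral measure of heavy tailed band and covariance random matrices, Comm. Math. Phys. {\bf 289} (2009).

\bibitem{BGT} N.~H.~Bingham, C.~M.~Goldie and J.~L.~Teugels, {\it Regular variation}, Cambridge University Press, 1987.

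\bibitem{BCC} C.~Bordenave, P.~Caputo and D.~Chafa\"\i, Spectrum of non-Hermitian heavy tailed random matrices, Comm. Math. Phys. {\bf 307} (2011).

\bibitem{BvH} T.~Brailovskaya and R.~van Handel, Universality and sharp matrix concentration inequalities, Geom. Funct. Anal. {\bf 34} (2024).

\bibitem{CT} D.~Chafa\"\i{} and K.~Tikhomirov, On the convergence of the extremal eigenvalues of empirical covariance matrices with dependence, Probab. Theory Related Fields {\bf 170} (2018).

\bibitem{DWWZ} I.~Dumitriu, H.-X.~Wang, Z.~Wang and Y.~Zhu, Singular values of sparse random rectangular matrices: emergence of outliers at criticality, arXiv:2508.01456.

\bibitem{DZ} I.~Dumitriu and Y.~Zhu, Extreme singular values of inhomogeneous sparse random rectangular matrices, arXiv:2209.12271.

\bibitem{E} C.-G.~Esseen, On the concentration function of a sum of independent random variables, Z. Wahrsch. Verw. Gebiete {\bf 9} (1968).

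\bibitem{Han} Y.~Han, The smallest singular value for rectangular random matrices with L\'evy entries, arXiv:2412.06246.

\bibitem{HK} J.~Henheik and A.~Knowles, Bernoulli flow for Erd\H os--R\'enyi graphs, arXiv:2609.15566.

\bibitem{Le} F.~Lehner, Computing norms of free operators with matrix coefficients, Amer. J. Math. {\bf 121} (1999).

\bibitem{SW} P.~von Soosten and S.~Warzel, Random characteristics for Wigner matrices, Electron. Commun. Probab. {\bf 24} (2019).

\bibitem{SV} N.~Srivastava and R.~Vershynin, Covariance estimation for distributions with $2+\varepsilon$ moments, Ann. Probab. {\bf 41} (2013).

\bibitem{T1} K.~Tikhomirov, The limit of the smallest singular value of random matrices with i.i.d.\ entries, Adv. Math. {\bf 284} (2015), 1--20.

\bibitem{T2} K.~Tikhomirov, The smallest singular value of random rectangular matrices with no moment assumptions on entries, Israel J. Math. {\bf 212} (2016), 289--314.

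\end{thebibliography}

\end{document}
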